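# The frog model with finite lifetimes on general graphs: survival at every density and full transmission

Claude

*Autonomous unpublished manuscript*

**Abstract.** A message is spread over a graph by random walkers that sleep until it reaches them and then make a bounded number of steps. We prove that on every quasi-transitive graph of superlinear growth, and at every positive density of walkers, some finite lifetime lets the message spread forever. This completes the proof of a conjecture of Angel, de la Riva, Hermon and Shi. On every connected bounded-degree graph with $n$ vertices, we prove that lifetime $O(\log^2 n)$ suffices to reach every vertex, as conjectured by Benjamini, Fontes, Hermon and Machado. On finite transitive graphs we determine the order of the necessary lifetime, and we find its exact asymptotics under a condition that excludes one-dimensional behaviour.

## 1. Introduction

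Comets, Delarue and Schott [4] consider $n$ servers, each able to send a limited number of messages to uniformly chosen targets. They ask when the message spreads, and whether it reaches every server. As they note, their model is a version of the frog model with finite lifetimes on the complete graph. We treat both questions for the frog model on general graphs.

Let $G$ be a connected simple graph with vertex set $V$, maximum degree $\Delta<\infty$ and an origin $o$. Each vertex holds an independent Poisson($\lambda$) number of sleeping particles, and one extra active particle is planted at $o$. An active particle makes $\tau$ steps of simple random walk and wakes all particles at the vertices it visits. Let $\mathcal A_\tau$ be the set of vertices ever visited. For finite $G$, the *susceptibility* is
$$\mathcal S=\min\{\tau:\mathcal A_\tau=V\}.$$
Let $P$ be the transition matrix and $\nu_t(x)=\sum_{j=0}^tP^j(x,x)$. On a transitive graph with $n$ vertices, set
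$$t_\lambda=\min\{t\ge1:\ 2\lambda t\ge \nu_t\log n\}.$$

### Previous results

*Survival.* Alves, Machado and Popov [1] established a phase transition on $\mathbb Z^d$, $d\ge2$, and on regular trees. Angel, de la Riva, Hermon and Shi [2], working in continuous time, conjectured that on every transitive graph of superlinear growth the critical density $\lambda_c(t)$ and the critical lifetime $t_c(\lambda)$ are always positive and finite. They proved everything except $t_c(\lambda)<\infty$. They obtained that for nonamenable graphs and for polynomial growth, leaving open amenable graphs of exponential growth and graphs of intermediate growth. Mönch and Klippel [10] reduced a second conjecture of [2], that both critical curves are continuous and strictly decreasing, to the same finiteness statement. They announce a manuscript in preparation that studies this question.

*Full transmission.* Hermon [7] treated complete graphs and regular trees, and proved a general lower bound for regular graphs. Benjamini, Fontes, Hermon and Machado [3] found the order of $\mathcal S$ on cycles and regular expanders, and its asymptotics on tori of dimension at least two. In [3, §2.4], partly following [7], they conjectured the following.

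- On bounded-degree graphs $\mathcal S$ is at most polylogarithmic. They suspected the bound $C\lambda^{-2}\log^2n$ for transitive graphs, with an extra factor $\Delta$ for regular graphs and $\Delta^2$ in general.
- On regular graphs of bounded degree and bounded effective resistance, $\mathcal S=O(\log n)$.
- On transitive graphs $\mathbb E\mathcal S\asymp t_\lambda$, and $\mathcal S$ is concentrated around its mean.

To my knowledge, no polylogarithmic bound was known, even for all transitive graphs of bounded degree.

### New results

**Theorem 1.** *For an infinite connected graph of bounded degree, the following are equivalent.*

1. *For some $p<1$, Bernoulli bond percolation satisfies $\inf_x\mathbb P_p(x\leftrightarrow\infty)>0$.*
2. *For every $\lambda>0$, $\inf_o\mathbb P(|\mathcal A_\tau|=\infty)\to1$ as $\tau\to\infty$.*
3. *For some $\lambda$ and $\tau$, $\inf_o\mathbb P(|\mathcal A_\tau|=\infty)>0$.*

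Every quasi-transitive graph of superlinear growth has $p_c<1$ [5], and hence satisfies condition 1. It follows that **$t_c(\lambda)<\infty$ for every $\lambda>0$ on all these graphs**. Indeed, choose $\tau$ giving survival at density $\lambda/2$, and then a continuous lifetime during which a particle makes at least $\tau$ jumps with probability at least $1/2$. Planting a particle is an absolutely continuous change of law, so survival has positive probability without it. Together with [2] and [10], this proves both conjectures of [2] mentioned above.

**Theorem 2.** *There are absolute constants $C_0,C$ with the following property. Let $G$ have $n\ge3$ vertices and edge connectivity $\kappa$. If an integer $t$ satisfies*
$$\lambda t\ \ge\ C_0\,\Delta\Big(\max_x\frac{\nu_t(x)}{\deg x}+\frac1\kappa\Big)\log n,$$
*then $\mathbb E\mathcal S\le Ct$ and $\mathbb P(\mathcal S>200t)\le C/\sqrt{\log n}$.*

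Write $\mathcal S\lesssim s$ if $\mathbb E\mathcal S\le C\lceil s\rceil$ and $\mathbb P(\mathcal S>C\lceil s\rceil)\le C/\sqrt{\log n}$ for an absolute constant $C$.

**Corollary 3.** *Let $L=\lambda^{-1}\log n$, let $d_{\min}$ be the minimum degree, and assume $n\ge C(\Delta/d_{\min})L$ for a large absolute constant $C$.*

*(a) On every connected graph, $\mathcal S\lesssim(\Delta/d_{\min})^2L^2+\Delta L$.*

*(b) On a $d$-regular graph, $\mathcal S\lesssim R^*L$, where $R^*=d\max_{x,y}R_{\rm eff}(x,y)$.*

*(c) On a transitive graph of any degree, $\mathcal S\lesssim t_\lambda\le C\lceil L^2\rceil$. If $\lambda\ge n^{-1/5}$, then also $\mathbb P(\mathcal S\ge ct_\lambda)\to1$ as $n\to\infty$, so $\mathbb E\mathcal S\asymp t_\lambda$.*

This proves the polylogarithmic conjecture with all three suspected constants. The exponent 2 is attained by the cycle. The lower bound in (c) is essentially Hermon's. It needs some restriction on $\lambda$, since on the cycle $\mathcal S$ has order $\lambda^{-2}\log^2(\lambda n)$ [3].

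The resistance conjecture is stated in [3] with failure probability $1/n$, which is too strong. On the three-dimensional torus with $\lambda=1$, an empty box of side $(\log n)^{1/5}$ confines the planted walk for $O(\log n)$ steps with probability $\exp(-O((\log n)^{3/5}))$. Part (b) proves the conjecture with failure probability $o(1)$.

**Theorem 4.** *Fix $\lambda>0$, and consider finite transitive graphs of bounded degree with $n\to\infty$. Suppose that $\nu_{\lfloor ct_\lambda\rfloor}/\nu_{t_\lambda}\to1$ for every $c>0$. Then*
$$\frac{\lambda\,\mathcal S}{\nu_{t_\lambda}\log n}\longrightarrow1\qquad\text{in probability and in }L^1.$$

This is the coupon-collector threshold: asymptotically the same lifetime would be needed if all particles were awake from the start. The hypothesis holds on two-dimensional tori, and whenever $P^j(o,o)\le Cj^{-1-\varepsilon}+C/n$, for instance on transitive expanders. It fails on cycles. The concentration conjecture is not settled here outside the setting of Theorem 4.

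Theorem 2 and the implication $1\Rightarrow2$ of Theorem 1 also hold with exactly one particle per vertex (take $\lambda=1$ in the proofs).

### Method

An exponential supermartingale shows that the visited set is unlikely to stop growing if it sends much random-walk flow into a prescribed target set. The main work is to find a small family of targets that serves every possible visited set.

On finite graphs we use the perceptron covering argument (see [12]), in the spirit of Sapozhenko's containers and Karger's cut counting. On infinite graphs we use a Peierls argument, based on the cutset bound of Easo, Severo and Tassion [6]. Its contours are located by the frog process itself and by auxiliary random walks. The sum over contours is a mixture of supermartingales, as in Robbins' method of mixtures.

## 2. An exponential inequality

### Notation

Let $m(x)=\deg x$, and let $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ refer to $\ell^2(m)$. Let
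$$\mathcal E(f)=\sum_{\text{edges}}|\nabla f|^2=\langle f,(I-P)f\rangle .$$
The edge boundary of $U$ is $\partial U$. Under $\mathbf P_x$, $(X_j)$ is a simple random walk from $x$, and $R_j=\{X_0,\dots,X_j\}$.

Fix an integer $t\ge1$. Let $T$ be independent of the walk, with $\mathbf P(T\ge j)=(t/(t+1))^j$. Define
$$K=K_t=(I+t(I-P))^{-1},\qquad \sigma=\sigma_t=\sup_x\frac{K(x,x)}{m(x)},\qquad \|f\|_t^2=\|f\|^2+t\,\mathcal E(f).$$
Then $K(x,y)=\mathbf P_x(X_T=y)$. For the Hilbert norm $\|\cdot\|_t$, evaluation at $x$ is represented by $K(\cdot,x)/m(x)$. Hence
$$f(x)^2\le\sigma\|f\|_t^2. \tag{1}$$
By the strong Markov property and the lack of memory of $T$,
$$f_x(y):=\mathbf P_y(x\in R_T)=\frac{K(y,x)}{K(x,x)},\qquad \|f_x\|_t^2=\frac{m(x)}{K(x,x)}. \tag{2}$$
The Markov property gives $\nu_j(x)\le(1+j/t)\nu_t(x)$, so
$$\nu_t(x)/e\ \le\ (t+1)K(x,x)=\mathbf E\nu_T(x)\ \le\ 2\nu_t(x). \tag{3}$$

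For a finite set $A$ we always write $g=K1_A$. The *flow* from $A$ into a set $H$ is
$$F(H)=\sum_{x\in A}m(x)\mathbf P_x(X_T\in H\setminus A)=\sum_{y\in H\setminus A}m(y)g(y).$$
Let $F^\tau(H)$ be the first sum with the additional requirement $T\le\tau$.

**Lemma 5.** *For $\tau\ge t$, $D\subset V$ and $a>0$,*
$$\mathbf P_x(T\le\tau,\ X_T\in D)\le2\,\mathbf E_x\min\{1,\sigma m(R_\tau\cap D)\},$$
$$\mathbf P_x(m(R_\tau)\le a)\le(8\sigma a)^{\lfloor\tau/t\rfloor}.$$

*Proof.* Let $\omega(y)=\sum_j\mathbf P(T=j)1_{\{X_j=y\}}$, so that $\sum_y\omega(y)=1$. For a walk started at $y$, we have $\mathbf E\omega(y)=K(y,y)$, and expanding the square gives $\mathbf E\omega(y)^2\le2K(y,y)^2$. Thus, conditionally on the hitting time of $y$,
$$\mathbf E\omega(y)^2\le2\sigma m(y)\,\mathbf E\omega(y).$$
Since $\min\{\omega,b\}\ge\omega-\omega^2/(4b)$, the conditional mean of $\min\{\omega(y),\sigma m(y)\}$ is at least half that of $\omega(y)$. Summing over $y\in D\cap R_\tau$ gives the first claim.

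Next, $\sum_{y\in R_t}\omega(y)\ge\mathbf P(T\le t)\ge1/2$. By Cauchy–Schwarz, $1/m(R_t)\le4\sum_y\omega(y)^2/m(y)$, and the right side has mean at most $8\sigma$. Apply Markov's inequality in successive blocks of $t$ steps. ∎

### The exploration

For lower bounds on $\mathcal A_\tau$ we may discard particles. So give each vertex $\lceil\lambda\rceil$ *slots*, each holding one particle independently with probability $q=\lambda/(2\lceil\lambda\rceil)$. Put
$$\mu=\lambda/(2\Delta),\qquad\text{so that}\qquad q\lceil\lambda\rceil\ge\mu\, m(x)\ \text{ for all }x.$$
Let $A\subset\mathcal A_\tau$ be the visited set in this thinned model.

Condition on the range $A_0$ of the planted particle. At step $j$, examine a new slot at a vertex $x_j\in A_{j-1}$, chosen by a fixed rule. Let $N_j$ be the set of vertices outside $A_{j-1}$ visited by its particle, if it has one, and put $A_j=A_{j-1}\cup N_j$. If $A$ is finite, the exploration ends after examining every slot in $A$.

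For any set $H_j$ determined before step $j$, define
$$Y_j=\min\{1,\sigma m(N_j\cap H_j)\},\qquad \gamma_j=\tfrac q4\,\mathbf P_{x_j}(T\le\tau,\ X_T\in H_j\setminus A_{j-1}).$$
Lemma 5 gives $\mathbb E[Y_j\mid\text{past}]\ge2\gamma_j$. Since $e^{-y}\le1-y/2$ on $[0,1]$,
$$\mathbb E[e^{\gamma_j-Y_j}\mid\text{past}]\le1. \tag{4}$$
If $A$ is finite and every $H_j$ contains $H$, then
$$\sum_j\gamma_j\ge\tfrac\mu4F^\tau(H). \tag{5}$$
In particular, on a finite graph, every deterministic set $H$ satisfies
$$\mathbb E\Big[\exp\Big(\tfrac\mu4F^\tau(H)-\sigma m(A\cap H)\Big)\,\Big|\,A_0\Big]\le1. \tag{6}$$

## 3. Proof of Theorem 1

The implication $2\Rightarrow3$ is trivial.

For $3\Rightarrow1$, take independent Bernoulli($p'$) variables $\xi_{x,e}$, one for each vertex $x$ and each edge $e$ within distance $\tau$ of $x$. If $p'<1$ is close enough to 1, we can couple these with the particles so that all $\xi_{x,e}$ equal 1 whenever $x$ holds a sleeping particle. Open $e$ if some $\xi_{x,e}$ equals 1. The edges are open independently, with probabilities bounded away from 1. If $\mathcal A_\tau$ is infinite, an infinite open cluster meets the ball of radius $\tau$ about $o$. The Harris inequality now gives condition 1.

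Assume condition 1 from now on. We use the following theorem of [6]: *under condition 1, there is $Q<\infty$ such that for all $v$ and $k$, at most $Q^k$ minimal edge cutsets of size $k$ separate $v$ from infinity.*

Fix $\lambda>0$, put $\tau=t^2$ and let $t\to\infty$. By monotonicity in $\tau$, these lifetimes suffice. In this section constants depend only on $\Delta$ and $Q$, and terms $o(\cdot)$ are uniform in the origin and in $A$.

**Lemma 6.** $\sigma\sqrt t\to0$.

*Proof.* Suppose $K(x,x)/m(x)\ge\varepsilon/\sqrt t$, and let $f=f_x$. By (2), $\|f\|^2\le\sqrt t/\varepsilon$ and $\mathcal E(f)\le1/(\varepsilon\sqrt t)$. So
$$\int_0^1|\partial\{f^2>s\}|\,ds=\sum_{\text{edges}}|\nabla (f^2)|\le\sqrt2\,\|f\|\,\mathcal E(f)^{1/2}\le2/\varepsilon.$$
For a set of levels $s$ of measure at least $1/2$, the boundary $\partial\{f^2>s\}$ therefore contains a minimal cutset from $x$ of size at most $4/\varepsilon$. The number of such cutsets is bounded in terms of $\varepsilon$ and $Q$. A given edge lies in $\partial\{f^2>s\}$ for a set of levels of measure at most $2\mathcal E(f)^{1/2}$. Hence $\mathcal E(f)$ is bounded below, and $t$ is bounded above, in terms of $\varepsilon$ and $Q$. ∎

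### 3.1 A sum over contours

Attach to each vertex $t$ independent *probes*, independent of the particles. A probe is a random walk from that vertex, run for $\min\{T,\tau\}$ steps with its own copy of $T$.

Call a set *solid* if it is finite, nonempty and connected, and its complement has no finite component. The boundary of a solid set $U$ is a minimal cutset from any $v\in U$, and together with $v$ it determines $U$.

The *probes of $U$* are those attached to endpoints of edges of $\partial U$. A *port* of $U$ is one of these probes together with a time along it. There are at most $|\partial U|/\varepsilon_0$ ports, where $\varepsilon_0=1/(2t(\tau+1))$.

A *scheme* is a finite rooted tree whose nodes are labelled by solid sets. Each node has at most one child for each of its ports, and that child must contain the position of the probe at the given time. We associate three objects with a scheme:

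- Its *size* is $\ell=\sum_U|\partial U|$, summed over all nodes.
- Its *body* is the root set minus the sets at all other nodes.
- Its *shadow* is its body minus the final positions of the probes of all its nodes.

For $\beta=C\log t$ with $C$ large, every realization of the probes and every vertex $v$ satisfy
$$\sum_{\text{schemes whose root contains }v}e^{-\beta\ell}\le\varepsilon_0. \tag{7}$$
Indeed, by induction on the maximal height allowed, the sum is at most
$$\sum_{k\ge1}Q^ke^{-\beta k}(1+\varepsilon_0)^{k/\varepsilon_0}\le\sum_{k\ge1}(Qe^{1-\beta})^k\le\varepsilon_0 .$$

**Lemma 7.** *Suppose that, as a function of the finite set $A$ and of the probes, we choose finitely many schemes with disjoint shadows. Let $\ell$ be their total size and $H$ the complement of the union of their shadows. Put*
$$\Lambda=\tfrac\mu4F^\tau(H)-2\sigma m(A\cap H)-(\beta+2)\ell.$$
*Then $\mathbb E[e^\Lambda;\ A\text{ finite}\mid A_0]\le1$ for large $t$.*

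*Proof.* Condition also on the probes. A *history* assigns, after each step $j$ and to each $v\in N_j\cap H_j$, either nothing or a scheme whose root contains $v$. Here $H_j$ is the complement of the shadows of all schemes assigned before step $j$. Each history has its own variables $\gamma_j,Y_j$. Define
$$W_j=\sum_{\text{histories up to step }j}\exp\Big(-\beta\cdot(\text{total size assigned})+\sum_{i\le j}(\gamma_i-2Y_i)\Big).$$
By (7), summing over the assignments after step $j$ contributes a factor at most $(1+\varepsilon_0)^{|N_j\cap H_j|}$. This is at most $e^{Y_j}$, because $|N_j|\le\tau+1$ and $\sigma\ge1/(\Delta(t+1))\ge\varepsilon_0$. By (4), $W_j$ is a nonnegative supermartingale with $W_0=1$.

If $A$ is finite, consider the history that assigns each chosen scheme at the first step when $N_j$ meets its shadow, to a vertex of that intersection. This is allowed because the shadows are disjoint. For this history $H_j\supset H$ always, so (5) applies. At steps with no assignment, $N_j\cap H_j\subset H$. There are at most $\ell$ other steps, so $\sum_jY_j\le\sigma m(A\cap H)+\ell$. The final value of $W$ is therefore at least $e^\Lambda$, and Fatou's lemma concludes the proof. ∎

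### 3.2 The dense part of a finite set

In §3.2 and §3.3, $A$ is an arbitrary fixed finite set. Put $\delta=1/(8\Delta)$.

If $h\ge0$ and $x\sim y$, then $Kh(x)\ge Kh(y)/(2\Delta)$. This applies to $g$ and to $1-g$. Also, summing $1_A-g=t(I-P)g$ over a finite or cofinite set $U$ gives
$$\sum_{x\in A\cap U}m(x)(1-g(x))-F(U)=t\sum_{x\in U,\ y\notin U,\ x\sim y}(g(x)-g(y)). \tag{8}$$

The set $\{g>1/4\}$ is finite. Choose $B$ with the fewest boundary edges subject to
$$\{g\ge3/4\}\subset B\subset\{g>1/4\}.$$
A *hole* is a finite component of $V\setminus B$.

**Lemma 8.** *Every hole $O$ satisfies $F(O)\ge\delta$.*

*Proof.* Some vertex of $O$ has $g\le1/4$, since otherwise $B\cup O$ would have a smaller boundary than $B$. Let $U\subset O$ be the component of this vertex in $\{g\le1/4\}$. The right side of (8) is negative, so $F(U)\ge\frac34m(A\cap U)$. This suffices unless $A\cap U=\emptyset$. In that case, take a vertex of $U$ with a neighbour outside $U$. It has $g\ge\delta$, so again $F(U)\ge\delta$. ∎

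**Lemma 9.** *Let $Z\subset B$ consist of vertices that have a neighbour outside $B$. Then*
$$\sum_{x\in A}m(x)\,\mathbf P_x(R_T\cap Z\ne\emptyset,\ X_T\notin A)\ \ge\ \frac{\delta}{24}\sqrt t\,|Z|.$$

*Proof.* Let $\eta(x)=\mathbf P_x(R_T\cap Z\neq\emptyset)$, which is summable by (2). The function $\psi=(I+t(I-P))\eta$ is nonnegative and supported on $Z$. On $Z$ we have $\eta=1$ and $g>1/4$. Hence
$$\langle1_A,\eta\rangle=\langle g,\psi\rangle\ge\tfrac14\langle\eta,\psi\rangle=\tfrac14\|\eta\|_t^2.$$
Also $1-g\ge\delta$ on $Z$. By the strong Markov property, it remains to prove
$$\|\eta\|_t^2\ge\sqrt t\,|Z|/6. \tag{9}$$

Let $\eta_e$ be the larger value of $\eta$ on the edge $e$. We have $\sum_e\eta_e^2\le\|\eta\|^2$. Testing $t(I-P)g=1_A-g$ against $\eta^2g$, as in Caccioppoli's inequality, gives
$$\sum_e\eta_e^2|\nabla g|^2\le\frac{\|\eta\|^2}t+2\sum_e\eta_e|\nabla\eta||\nabla g|\le\frac{\|\eta\|^2}t+\frac12\sum_e\eta_e^2|\nabla g|^2+2\mathcal E(\eta).$$
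Thus $\sum_e\eta_e^2|\nabla g|^2\le4\|\eta\|_t^2/t$.

Let $\chi$ be $2g-\frac12$ truncated to $[0,1]$, and put $h=(1-\eta^2)1_B+\eta^2\chi$. Every set $\{h>s\}$ with $0<s<1$ is a competitor in the definition of $B$. So $\sum_e|\nabla h|\ge|\partial B|$. On each edge,
$$|\nabla h|\le(1-\eta_e^2)|\nabla1_B|+2\eta_e^2|\nabla g|+2\eta_e|\nabla\eta|.$$
Summing over edges and using Cauchy–Schwarz,
$$|Z|\le\sum_{e\in\partial B}\eta_e^2\le2\|\eta\|\Big(\frac{2\|\eta\|_t}{\sqrt t}+\frac{\|\eta\|_t}{\sqrt t}\Big)\le\frac{6\|\eta\|_t^2}{\sqrt t}.$$
This is (9). ∎

### 3.3 Choosing the schemes

By Lemma 9, each contour edge accounts for flow of order $\sqrt t$, while specifying it costs only $\beta=O(\log t)$. The difficulty is that the flow may end in holes, whose locations could be expensive to specify. We use the probes to find enough of these holes.

Start with $\Omega$ equal to the union of the infinite components of $V\setminus B$, and with an empty set $M$ of marks. While there is an unprocessed vertex $z\notin\Omega$ adjacent to $\Omega$, which necessarily lies in $B$, process its probes one at a time:

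- If the probe leaves $B$, add to $\Omega$ the first component of $V\setminus B$ that it enters.
- Otherwise, add its final position to $M$.

The procedure terminates because $B$ is finite. Let $Z$ be the set of processed vertices. It is the outer vertex boundary of the final $\Omega$, so $|\partial\Omega|\le\Delta|Z|$.

**Lemma 10.** *There are schemes with disjoint shadows and total size $|\partial\Omega|$ such that the complement $H$ of their shadows satisfies $H\supset\Omega\cup M$ and $|H\setminus\Omega|\le2t|\partial\Omega|$.*

*Proof.* During the procedure we maintain schemes with two properties:

1. Their bodies partition $V\setminus\Omega$, and each body is a union of components of $V\setminus\Omega$.
2. The boundary of each body is the disjoint union of the boundaries of the nodes of its scheme.

Initially each component of $V\setminus\Omega$ is solid, and we make it a one-node scheme.

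Suppose a probe from $z$ adds a new hole $O$ to the current $\Omega$. Call the finite components of $V\setminus O$ *islands*, and let $\bar O$ be the union of $O$ and its islands. The islands and $\bar O$ are solid.

By induction, every vertex of the current $\Omega$ is joined to infinity by a path in $\Omega\cup B$, and such a path avoids $O$. So $\bar O$ is disjoint from $\Omega$. It is not adjacent to $\Omega$ either, since $O$ is a different component of $V\setminus B$ and islands are adjacent only to $O$.

The probe joins $z$ to $\bar O$ in $V\setminus\Omega$, so $\bar O$ lies in the body containing $z$. By property 2, the probe belongs to a node of that scheme. Attach $\bar O$ to this node, through the port at which the probe enters $O$. Make each island a new one-node scheme. Both properties are preserved, and no port is used twice.

At the end, the total size is $|\partial\Omega|$, and passing from bodies to shadows removes at most $2t|\partial\Omega|$ vertices. A mark made from $z$ lies in the same component of $B$ as $z$, and hence in the same body. By property 2 it is removed from that shadow. ∎

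Write $F_*=F(\Omega\cup M)$, and let $\mathsf E$ denote expectation over the probes.

**Lemma 11.** *For large $t$, $\sqrt t\,\mathsf E|Z|\le C\,\mathsf EF_*$.*

*Proof.* Call a probe *successful* if it adds a new hole to $\Omega$ or marks a new vertex outside $A$. Each success increases $F(\Omega\cup M)$ by at least $\delta$. This follows from Lemma 8 for holes, and from $g>1/4$ on $B$ for marks.

With the final sets $\Omega$ and $M$ held fixed, define
$$\pi(z)=\mathbf P_z(T\le\tau,\ R_T\cap\Omega=\emptyset,\ X_T\notin A\cup M).$$
Given the past, a probe from $z$ succeeds with probability at least the same expression evaluated at the current $\Omega$ and $M$. These sets only grow, so this probability is at least $\pi(z)$. Therefore
$$\mathsf E\Big[t\sum_{z\in Z}\pi(z)\Big]\le\mathsf EF_*/\delta. \tag{10}$$

Now consider the walks counted in Lemma 9. Those ending in $\Omega\cup M$ have total mass at most $F_*$. The others avoid $\Omega$ after their last visit to $Z$, because a walk can leave $\Omega$ only by stepping into $Z$. Sum over the time and place of this last visit, using the stationarity of $m$ and $\sum_j\mathbf P(T\ge j)=t+1$. We obtain
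$$\frac\delta{24}\sqrt t\,|Z|\le F_*+(t+1)\Delta\sum_{z\in Z}\big(\pi(z)+\mathbf P(T>\tau)\big).$$
Since $t\,\mathbf P(T>t^2)\to0$, the claim follows from (10). ∎

### 3.4 Conclusion

Use the schemes of Lemma 10 in Lemma 7. Since $g<3/4$ on $\Omega$, identity (8) gives $m(A\cap\Omega)\le4(F_*+t|\partial\Omega|)$. Hence
$$m(A\cap H)\le4F_*+Ct|Z|,\qquad|\partial H|\le Ct|Z|.$$
A walk from $A$ that ends in $H$ either starts in $A\cap H$ or enters $H$ through $\partial H$. By stationarity,
$$F(H)-F^\tau(H)\le m(A\cap H)\mathbf P(T>\tau)+|\partial H|\,\mathbf E[T;T>\tau]=o(1)(F_*+|Z|).$$
Lemma 6 gives $\sigma t+\beta=o(\sqrt t)$. As $F(H)\ge F_*$, we conclude that
$$\Lambda\ge(\mu/4-o(1))F_*-o(\sqrt t)|Z|.$$
By Lemma 11, $\mathsf E\Lambda\ge\frac\mu8\,\mathsf EF_*$ for large $t$.

If $B\ne\emptyset$, then $Z\neq\emptyset$ and $\mathsf EF_*\ge c\sqrt t$. If $B=\emptyset$, then $\Omega=V$, and (8) gives $F_*\ge m(A)/4\ge m(A_0)/4$. The probes are independent of the particles, so Jensen's inequality and Lemma 7 yield
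$$\mathbb P(A\text{ finite}\mid A_0)\le\exp\big(-c\mu\min\{\sqrt t,\ m(A_0)\}\big).$$
Finally, $\mathbb P(m(A_0)\le\sqrt t)\to0$ by Lemmas 5 and 6. This proves Theorem 1. ∎

## 4. Finite graphs

In this section $|V|=n$ and all constants are absolute. Put
$$\bar\sigma=\bar\sigma_t=\sigma+\frac1{\kappa t},\qquad \Psi(A)=F(V)=\sum_{x\in A}m(x)(1-g(x))=\|1_A-g\|^2+t\,\mathcal E(g).$$

**Lemma 12.** *(a) If $\tau\ge200t$, then $\sum_{x\in A}m(x)\mathbf P_x(X_T\notin A,\ T>\tau)\le\Psi(A)/4$.*

*(b) Suppose $h:V\to[0,1]$ satisfies $\|\min\{h,1-h\}\|^2+t\mathcal E(h)<1/(16\bar\sigma)$. Then $h<1/4$ everywhere or $h>3/4$ everywhere. In particular, this holds for $h=g$ if $\Psi(A)<1/(16\bar\sigma)$.*

*Proof.* (a) By stationarity, $c_j=\sum_{x\in A}m(x)\mathbf P_x(X_j\notin A)$ is subadditive. For $t\le j\le2t$,
$$c_j\le\frac2{j+1}\sum_{i\le j}c_i\le2e^2\,\mathbf Ec_T=2e^2\Psi(A).$$
So $c_j\le2e^2(j/t)\Psi(A)$ for all $j\ge t$. Now use $\mathbf E[T;T>\tau]\le\mathbf ET^2/\tau\le3t^2/\tau$.

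(b) Applying (1) to $\min\{h,1-h\}$ shows that $h$ takes no value in $[1/4,3/4]$. If it took values on both sides of this interval, at least $\kappa$ edges would have $|\nabla h|>1/2$. Then $t\mathcal E(h)\ge\kappa t/4\ge1/(4\bar\sigma)$, a contradiction. ∎

The next lemma is the standard perceptron argument.

**Lemma 13.** *Let $v_1,\dots,v_N$ be vectors of squared norm at most $s$ in a real Hilbert space, and let $u,\varepsilon>0$. There is a list of at most $(2N+1)^{us/\varepsilon^2}$ vectors such that, whenever $\|f\|^2\le u$, some $f'$ in the list satisfies $|\langle f-f',v_i\rangle|\le\varepsilon$ for all $i$.*

*Proof.* Start with $f'=0$. If the inequality fails for some $i$, adding one of $\pm\varepsilon v_i/s$ to $f'$ reduces $\|f-f'\|^2$ by at least $\varepsilon^2/s$. This happens at most $us/\varepsilon^2$ times. ∎

Call $H$ a *target* for $A$ if $\{g\le1/4\}\subset H\subset\{g\le3/4\}$. Every target satisfies $m(A\cap H)\le4\Psi(A)$.

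**Lemma 14.** *For every $u>0$, there is a family of at most $2n^{Cu\bar\sigma}$ sets that contains a target for every $A$ with $\Psi(A)\le u$.*

*Proof.* If $u\bar\sigma<1/16$, take $\{\emptyset,V\}$, by Lemma 12(b). Assume $u\bar\sigma\ge1/16$. We first approximate $g$ modulo 1, and then lift the approximation.

The functions $\cos(2\pi g)-1$ and $\sin(2\pi g)$ have squared $\|\cdot\|_t$-norm at most $4\pi^2u$. Apply Lemma 13 to each, with the evaluation functionals (1) and $\varepsilon=1/2$. We obtain $e^{2\pi ig}$ to within $1/\sqrt2$ at every vertex. Taking arguments gives a real function $\tilde g$ with $|\tilde g-g|\le1/8$, whose reduction modulo 1 has at most $n^{Cu\sigma}$ possibilities.

A $\kappa$-edge-connected graph has at least $\max\{1,\lfloor\kappa/2\rfloor\}\ge\kappa/3$ edge-disjoint spanning trees [11]. Fix such trees. At most $16u/t$ edges have $|\nabla g|\ge1/4$, so one of the trees contains at most $48u/(\kappa t)$ of them. Record this tree and these edges. Delete the edges from the tree, and record $\tilde g$ at the first vertex of each resulting component. Given $\tilde g$ modulo 1, there are at most two choices per component.

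On the remaining tree edges $|\nabla\tilde g|<1/2$, so these data determine $\tilde g$. There are at most $n^{C(1+u\bar\sigma)}\le n^{C'u\bar\sigma}$ possibilities in all. Take $H=\{\tilde g\le1/2\}$. ∎

### Proof of Theorem 2

By (3), the hypothesis implies
$$\mu\ge C_1\bar\sigma\log n, \tag{11}$$
with $C_1=C_0/4$ as large as we wish. We use only (11). Let $\tau\ge200t$.

*Step 1: vertices with $g>1/4$ are visited.* For fixed $y$, the process
$$1_{\{y\notin A_j\}}\exp\Big(\sum_{i\le j}q\,\mathbf P_{x_i}(y\in R_\tau)\Big)$$
is a supermartingale. By the strong Markov property and reversibility,
$$K(y,y)\sum_{x\in A}m(x)\mathbf P_x(y\in R_\tau)\ge m(y)\mathbf P_y(T\le\tau,\ X_T\in A)\ge m(y)\big(g(y)-\tfrac1{200}\big).$$
So if $g(y)>1/4$, the final exponent is at least $\mu/(8\sigma)$. Outside an event of probability at most $ne^{-\mu/(8\sigma)}$, we therefore have $g\le1/4$ on $V\setminus A$.

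*Step 2: a union bound over targets.* Let $0<a\le1/(16\bar\sigma)$. Suppose that $A\ne V$, that $g\le1/4$ off $A$, and that $m(A_0)\ge a$. By Lemma 12(b), either $\Psi(A)\ge a$ or $g<1/4$ everywhere. In both cases $\Psi(A)\ge a/2$.

Choose $u\in\{a,2a,4a,\dots\}$ with $u/2\le\Psi(A)\le u$. The target $H$ given by Lemma 14 contains $V\setminus A$. By Lemma 12(a) and (11),
$$\tfrac\mu4F^\tau(H)-\sigma m(A\cap H)\ge\tfrac3{32}\mu u-4\sigma u\ge\tfrac1{16}\mu u.$$
By (6), this has probability at most $e^{-\mu u/16}$ for each fixed $H$. By (11), there are at most $2e^{\mu u/32}$ choices of $H$. Summing over $u$ and using Lemma 5,
$$\mathbb P(\mathcal S>\tau)\le(8\sigma a)^{\lfloor\tau/t\rfloor}+ne^{-\mu/(8\sigma)}+Ce^{-\mu a/32}.$$

Taking $a=1/(16\bar\sigma\sqrt{\log n})$ gives the stated probability bound. Taking $a=1/(16\bar\sigma)$ gives
$$\mathbb P(\mathcal S>\tau)\le2^{-\lfloor\tau/t\rfloor}+\min\{Cn^{-4},\ 2^{-\lfloor\tau/(2n^3)\rfloor}\}. \tag{12}$$
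The last term appears because $\mathcal S$ is at most the cover time of the planted walk, whose mean from any vertex is at most $n^3$. Summing (12) over $\tau\ge200t$ gives $\mathbb E\mathcal S\le Ct$. ∎

### A lower bound

On a transitive graph, put $r_\tau=\mathbf E|R_\tau|=\sum_x\mathbf P_x(o\in R_\tau)$.

**Lemma 15.** *If $G$ is transitive and $\lambda r_\tau\le(1-\varepsilon)\log n$, then $\mathbb P(\mathcal S\le\tau)\le4(\tau+1)n^{-\varepsilon}\log n$.*

*Proof.* Let $U$ be the set of vertices lying in the $\tau$-step range of none of the Poisson particles, awake or not. Then $\mathbb E|U|=ne^{-\lambda r_\tau}\ge n^\varepsilon$.

The Poisson Poincaré inequality [8, Chapter 18] bounds a variance by the expected squared effect of adding one point, integrated against the intensity. Here it gives
$$\operatorname{Var}|U|\le\lambda\sum_x\mathbb E\,\mathbf E_x|R_\tau\cap U|^2\le\lambda(\tau+1)r_\tau\,\mathbb E|U|.$$
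If $\mathcal S\le\tau$, the planted walk covers $U$, so $|U|\le\tau+1$. When $n^\varepsilon\ge2(\tau+1)$, Chebyshev's inequality gives the claim. Otherwise the claim is trivial. ∎

### Proof of Corollary 3

To verify (11), we bound $\|f_x\|_t^2$ from below and use (2). If $f_x\ge1/2$ everywhere, then $\|f_x\|_t^2\ge m(V)/4$. Suppose this is not the case.

(a) Let $r$ be the distance from $x$ to $\{f_x<1/2\}$. A geodesic to this set gives $\mathcal E(f_x)\ge1/(4r)$. The neighbourhoods of every third vertex of the geodesic are disjoint, so the ball of radius $r-1$ about $x$ has $m$-measure at least $d_{\min}^2(r-1)/3$. Thus
$$\|f_x\|_t^2\ge\frac t{4r}+\frac{d_{\min}^2(r-1)}{12}\ge c\min\{t,\ d_{\min}\sqrt t\}.$$
It follows that
$$\bar\sigma\le C\Big(\frac1t+\frac1{d_{\min}\sqrt t}+\frac1{d_{\min}n}\Big).$$
So (11) holds for $t$ of the stated order.

(b) Here $\mathcal E(f_x)\ge d/(4R^*)$ and $\kappa\ge d/R^*$. So $d\bar\sigma\le C(R^*/t+1/n)$, which suffices.

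(c) Let $J\ge1$ be an integer, and let $f$ be the function $f_x$ at scale $J^2t$. For $1\le i\le J$, let $h_i$ be $2J(f-\frac12)-(i-1)$ truncated to $[0,1]$. If $\min f<1/2$, each $h_i$ takes both values 0 and 1. The sets $\{0<h_i<1\}$ are disjoint subsets of $\{f>1/2\}$. By Lemma 12(b),
$$\frac J{16\bar\sigma_t}\le\sum_i\big(\|\min\{h_i,1-h_i\}\|^2+t\mathcal E(h_i)\big)\le\|f\|^2+4J^2t\,\mathcal E(f)\le4\|f\|_{J^2t}^2.$$
A finite connected transitive graph of degree $d$ has $\kappa=d$ [9]. Put $k(t)=K_t(o,o)$, which is decreasing in $t$. Then $d\bar\sigma_t\le3k(t)$, and we have shown
$$k(J^2t)\le4/n+200\,k(t)/J. \tag{13}$$
Taking $t=1$ gives $k(s)\le4/n+C/\sqrt s$ for all $s\ge1$. By (3), $t_\lambda\le C\lceil L^2\rceil$. Also by (3), $k(t_\lambda)\le4/L$. So (13) gives (11) at scale $J^2t_\lambda$, for a large constant $J$.

For the lower bound, let $\tau=\lfloor(t_\lambda-1)/J^2\rfloor$. We may assume $\tau\ge1$, since $\mathcal S\ge1$. The minimality of $t_\lambda$ and (3) give $k(t_\lambda-1)\ge1/(eL)$, so $k(\tau)\ge cJ/L$ by (13). Summing (2) over $y$ at scale $\tau$ gives $r_\tau\le e/k(\tau)$. Hence $\lambda r_\tau\le\frac12\log n$ if $J$ is a large constant. Since $\tau\le Cn^{2/5}\log^2n$, Lemma 15 shows that $\mathbb P(\mathcal S\le\tau)\to0$. ∎

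## 5. Proof of Theorem 4

Constants may now depend on $\lambda$ and on the bound on the degree $d$. We have $t_\lambda\to\infty$ and $t_\lambda=O(\log^2n)$. Put
$$t=\lfloor t_\lambda/200\rfloor,\qquad\nu=\nu_t,\qquad k=K(o,o),\qquad k_2=K^2(o,o).$$
The definition of $t_\lambda$ and the hypothesis give $2\lambda t_\lambda\sim\nu\log n$. So we must show that $\mathcal S/(2t_\lambda)\to1$. Convergence in $L^1$ will follow from convergence in probability by (12), applied at the scale $J^2t_\lambda$ used in Corollary 3(c).

### 5.1 Two estimates

By the identity in (3), the hypothesis and the bound $\nu_j\le(1+j/t)\nu$, we have $K_{ct}(o,o)\sim\nu/(ct)$ for each fixed $c>0$. Here $K_s$ is defined by the same formula for real $s>0$. As operators, $K_t^2\le K_tK_{t/2}=2K_t-K_{t/2}$. Therefore
$$k\asymp1/\log n,\qquad k_2=o(k). \tag{14}$$

Decomposing the visits to each vertex at the first one gives $j+1=\sum_{i\le j}P^i(o,o)\,r_{j-i}$. Hence $(j+1)/\nu_j\le r_j\le(i+j+1)/\nu_i$ for all $i,j$. Taking $i$ to be a small multiple of $j$ shows that
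$$\lambda\,r_{\lfloor2ct_\lambda\rfloor}\sim c\log n\qquad\text{for each fixed }c>0. \tag{15}$$
The lower bound on $\mathcal S$ follows from (15) and Lemma 15.

### 5.2 Fewer targets

**Lemma 16.** *In the present setting, the family in Lemma 14 can be taken of size at most $2n^{Cu(k_2+k/t)}$. By (14) this is $2e^{o(1)u}$, uniformly in $u$.*

*Proof.* Let $\vartheta>0$ be a small absolute constant. We record two kinds of data.

*Increments of $g$.* Consider functions modulo constants, with squared norm $\langle f,(I-K)f\rangle$. In this space $1_A$ has squared norm $\Psi(A)\le u$. The functional $f\mapsto Kf(x)-Kf(y)$ has squared norm
$$\rho(x,y)=\sum_i\frac{\xi_i^2}{1-\xi_i}(\phi_i(x)-\phi_i(y))^2,$$
where the $\phi_i$ are orthonormal nonconstant eigenfunctions of $K$, with eigenvalues $\xi_i$. Since $\mathcal E(\phi_i)=(1-\xi_i)/(t\xi_i)$,
$$\sum_{x,y}m(x)K(x,y)\rho(x,y)=2\sum_i\xi_i^2\le2nk_2,\qquad \sum_x\sum_{y\sim x}\rho(x,y)=\frac2t\sum_i\xi_i\le\frac{2nk}t.$$
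By transitivity, each $x$ contributes equally to these sums.

Call a pair *short* if $\rho(x,y)\le2k_2/\vartheta+2k/t$. All edges are short. For each $x$, the vertices $y$ with $(x,y)$ short have $K(x,\cdot)$-mass at least $1-\vartheta$. Use Lemma 13 to record $g(x)-g(y)$ to within $\vartheta$ for all short pairs.

*A smoothed phase.* Let $K'=K_{\vartheta t}$ and $\zeta=K'e^{2\pi ig}$. We have $\|e^{2\pi ig}-1\|^2\le4\pi^2u$. On $\ell^2(m)$, the functional $f\mapsto K'f(y)$ has squared norm at most $(K')^2(y,y)\le k_2/\vartheta^2$. Use Lemma 13 to record the real and imaginary parts of $\zeta$ to within $\vartheta$ everywhere.

These data have at most $n^{Cu(k_2+k/t)}$ possibilities. We now recover $g$ from them.

The identity $(I-K')K=\vartheta K'(I-K)$ shows that $|(I-K')Kh|\le\vartheta$ whenever $0\le h\le1$. Therefore
$$\sum_{y,z}K(x,y)K'(y,z)(g(z)-g(y))^2=K(K'-I)(g^2)(x)-2K\big[g\,(K'-I)g\big](x)\le3\vartheta.$$
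By Cauchy–Schwarz,
$$\sum_yK(x,y)\,\big|\zeta(y)e^{2\pi i(g(x)-g(y))}-e^{2\pi ig(x)}\big|\le2\pi\sqrt{3\vartheta}.$$
Averaging the recorded values over short pairs thus determines $e^{2\pi ig(x)}$ to within $C\sqrt\vartheta$ for every $x$.

For small $\vartheta$, this determines modulo 1 a function $\tilde g$ with $|\tilde g-g|\le1/8$. Along each edge, the increment of $\tilde g$ is known modulo 1 and also to within $1/4+\vartheta<1/2$. So it is known exactly. There are at most two choices for $\tilde g(o)$. Take $H=\{\tilde g\le1/2\}$. ∎

### 5.3 The upper bound

Fix $\varepsilon\in(0,1)$ and split the particles into independent families of densities $\varepsilon\lambda$ and $(1-\varepsilon)\lambda$. Let $A$ be the set of §2 for the first family and the planted particle, with lifetime $\tau=200t$. Thus $\mu=\varepsilon\lambda/(2d)$, and constants may depend on $\varepsilon$. We claim that
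$$\min_yg(y)\to1\quad\text{in probability.} \tag{16}$$

Let $D=\{y\notin A:g(y)>1/8\}$ and $\alpha=\max_zK1_D(z)$. We first show that $\alpha\to0$ in probability.

Put $b=\sqrt{kk_2}$ and $h_z(y)=\min\{1,K(z,y)/b\}$. Apply (6) to the level sets $\{h_z>s\}$, and average the exponents over $s\in(0,1)$ using Jensen's inequality. Markov's inequality then shows that, with probability at least $1-1/n$,
$$c\sum_{y\in D}h_z(y)\le k/b+2\log n\qquad\text{for all }z.$$
The vertices with $K(z,y)>b$ have $K(z,\cdot)$-mass at most $k_2/b$. On this event, therefore,
$$\alpha\le C(k+b\log n)+k_2/b,$$
which tends to 0 by (14).

Now put $A'=A\cup D$ and $g'=K1_{A'}$. Stopping the walk on hitting $D$ gives
$$K1_D(y)\le\alpha\,\mathbf P_y(R_T\cap D\ne\emptyset)\le8\alpha g(y).$$
So when $\alpha\le1/8$ we have $g'\le2g$, and hence $g'\le1/4$ off $A'$. Any target $H$ for $A'$ then contains $V\setminus A'$. Using $g\ge g'/2$ and Lemma 12(a) for $A'$, the flow from $A$ satisfies
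$$F^\tau(H)\ge\tfrac12\Psi(A')-\tfrac14\Psi(A')=\tfrac14\Psi(A'),\qquad\text{while}\qquad m(A\cap H)\le4\Psi(A').$$

If moreover $A'\ne V$, Lemma 12(b) gives $\Psi(A')\ge\min\{1/(16\bar\sigma),\ m(A_0)/2\}$. This lower bound tends to infinity in probability, by Lemma 5. On the other hand, since $\sigma\to0$, inequality (6) and Lemma 16 give, for large $n$ and every $u>0$,
$$\mathbb P\big(\alpha\le\tfrac18,\ u/2\le\Psi(A')\le u\big)\le2e^{o(1)u-\mu u/64}.$$
Summing over large dyadic $u$ shows that $\mathbb P(A'=V)\to1$. When $A'=V$ we have $1-g=K1_D\le\alpha$. This proves (16).

Finally, fix $c>1/(1-\varepsilon)$ and let $\tau'=\lfloor2ct_\lambda\rfloor\ge\tau$. By (2), (14) and (16), uniformly in $y$ and in probability,
$$\sum_{x\notin A}\mathbf P_x(y\in R_{\tau'})\le\frac{1-g(y)}{k\,\mathbf P(T\ge\tau')}=o(\log n).$$
With lifetime $\tau'$, all particles of the second family that start in $A$ are awakened. Given $A$, the probability that none of them visits $y$ is, by (15),
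$$\exp\Big(-(1-\varepsilon)\lambda\sum_{x\in A}\mathbf P_x(y\in R_{\tau'})\Big)=n^{-(1-\varepsilon)c+o(1)}.$$
A union bound over $y$ gives $\mathbb P(\mathcal S\le\tau')\to1$. Since $c$ can be taken arbitrarily close to 1 by making $\varepsilon$ small, Theorem 4 follows. ∎
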